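\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\ba}{\mathbb A}
\newcommand{\bs}{\backslash}
\newcommand{\lam}{\lambda}
\newcommand{\sco}{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\title{The Length of Global Integrals and the Rank of Automorphic Forms on General Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nonzero global integral on $\GL_n$ which contains a cusp form and satisfies the dimension equation has at most three factors. This settles a conjecture of David Ginzburg. The factors may also be Fourier coefficients of automorphic forms on larger general linear groups. For three factors on $\GL_n$, we reduce the possible unipotent orbits to a short list. The main step is that a product of automorphic forms of small total rank is orthogonal to cusp forms. We deduce it from a root-theoretic result on Bruhat cells, following a method of Cai.
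\end{abstract}

\maketitle

\section{Introduction}

Many Rankin--Selberg integrals pair a cusp form with a product of automorphic forms, or of their Fourier coefficients. Ginzburg observed that those which unfold to Euler products tend to obey a numerical constraint, the dimension equation \cite{G2,G3}. In this article we bound the number of factors in a nonzero integral subject to this constraint.

Let $F$ be a number field with adele ring $\ba$, and fix a nontrivial character $\psi$ of $F\bs\ba$. Write $G_m=\GL_m$ and $[H]=H(F)\bs H(\ba)$. An \textit{automorphic representation} will mean a submodule of the space of automorphic forms which has a central character. It need not be irreducible.

Each partition $\lam$ of $m$ determines a unipotent orbit $\sco_\lam$ of $G_m$ and a Fourier coefficient \cite{G1}. We say that $\pi$ is \textit{bounded by} $\mu$ if this coefficient vanishes on $\pi$ for every $\lam\not\leq\mu$. This is the case when $\sco_\mu$ is the orbit attached to $\pi$. Ginzburg assumes that there is a single such orbit, and calls $\frac12\dim\sco_\mu$ the dimension of $\pi$.

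Fix $n\geq2$. For $k\geq1$, let $U_k\subset G_{kn}$ be the group of block upper triangular unipotent matrices with blocks of size $n$, and let $\psi_k(u)=\psi(\sum_a\tr u_{a,a+1})$. The diagonally embedded $G_n$ fixes $\psi_k$. An automorphic form $\varphi$ on $G_{kn}(\ba)$ therefore gives a function on $[G_n]$,
\[
\varphi^{(k)}(g)=\int\limits_{[U_k]}\varphi(ug)\psi_k(u)^{-1}\ du.
\]
This is the Fourier coefficient for the orbit $(k^n)$, and $\varphi^{(1)}=\varphi$. For a partition $\mu$ of $kn$ we put
\[
d(\mu)=\tfrac12\dim\sco_\mu-\dim U_k.
\]

For $0\leq i\leq l$, let $\pi_i$ be an automorphic representation of $G_{k_in}(\ba)$ bounded by $\mu_i$. Assume that $\pi_0$ is cuspidal, so that $\mu_0=(k_0n)$, and that the product of the central characters is trivial. Assume also that $d(\mu_i)>0$ for all $i$; when $k_i=1$ this says that $\mu_i$ is not the orbit of a character. With $\varphi_i\in\pi_i$ and $Z$ the center of $G_n$, consider
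\begin{equation}\label{eq:integral}
\int\limits_{Z(\ba)G_n(F)\bs G_n(\ba)}\varphi_0^{(k_0)}(g)\varphi_1^{(k_1)}(g)\cdots\varphi_l^{(k_l)}(g)\ dg.
\end{equation}
Its \textit{length} is $l+1$. The dimension equation is the case of equality in
\begin{equation}\label{eq:dimension}
d(\mu_0)+d(\mu_1)+\cdots+d(\mu_l)\leq n^2-1.
\end{equation}

\begin{Thm}[Theorem \ref{thm:main}]\label{thm:intro-main}
Suppose that Eq.~\eqref{eq:dimension} holds and that the length is at least four. Then the integral \eqref{eq:integral} is zero for all choices of data.
\end{Thm}

The case where all $k_i=1$ proves Conjecture 1 of Ginzburg \cite{G4}. The general case proves Conjecture 1 of \cite{G3} for all integrals whose factors come from general linear groups. (That paper admits some other groups as well, which we do not treat.) The best earlier result known to us is in \cite{G4}, where the conjecture is verified for certain families of representations. Related integrals are studied by Tsiokos \cite{Ts} and Loh \cite{Loh}.

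The conjectures assume that one factor is an Eisenstein series, and \cite{G3} also assumes that the integral unfolds in a prescribed way. We need neither assumption. Eisenstein series are covered at every point of holomorphy, since a bound valid at a general point persists by continuity. The Rankin--Selberg integral for $G_n\times G_n$ shows that length three does occur.

We also obtain the following two statements. The second contains Conjecture 2 of \cite{G4}.

\begin{Thm}[Theorem \ref{thm:main}]\label{thm:intro-list}
\leavevmode
\begin{enumerate}[\normalfont(1)]
\item Suppose that $l=2$, that all $k_i=1$, and that Eq.~\eqref{eq:dimension} holds. If the integral \eqref{eq:integral} is nonzero, then the transposes $\mu_1^\top,\mu_2^\top$ are, up to order, one of the following pairs:
\begin{enumerate}[\normalfont(a)]
\item $(n-1,1)$ and $(1^n)$;
\item $(h,h)$ and $(h,h-1,1)$, with $n=2h\geq4$;
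\item $(h+1,h)$ and $(h,h,1)$, with $n=2h+1\geq5$;
\item $(4,2)$ and $(2,2,2)$, with $n=6$;
\item $(h,h)$ and $(h,h)$, with $n=2h\geq4$.
\end{enumerate}
The inequality \eqref{eq:dimension} is strict in case {\normalfont(e)} only.
\item Suppose that $l\geq2$ and $d(\mu_1)+\cdots+d(\mu_l)\leq\frac12n(n-1)$. Then the Whittaker coefficient of $\varphi_1^{(k_1)}\cdots\varphi_l^{(k_l)}$ is zero.
\end{enumerate}
\end{Thm}

Part (1) is a necessary condition; we do not decide for which representations these integrals are nonzero. A partial classification appears in \cite{G2}. Cases (a)--(d) are Simpson's list of rigid triples of conjugacy classes with one regular semisimple member \cite{Si}.

The difficulty is that there are many ways to satisfy the dimension equation, and they have to be handled together. Our main tool is a single invariant. If $\mu$ is a partition of $kn$ with $\mu^\top=(r_1\cdots r_t)$, we define its \textit{rank} to be
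\[
p(\mu)=r_{k+1}+\cdots+r_t.
\]
For $k=1$ this is the rank of a nilpotent matrix of type $\mu$. A counting argument reduces both theorems to the next one, which is modeled on the rank condition in Simpson's work.

\begin{Thm}[Theorem \ref{thm:rank}]\label{thm:intro-rank}
Let $\Phi=\varphi_1^{(k_1)}\cdots\varphi_l^{(k_l)}$ and $p=p(\mu_1)+\cdots+p(\mu_l)$.
\begin{enumerate}[\normalfont(1)]
\item If $p\leq n-2$, then $\Phi$ has zero Whittaker coefficient and is orthogonal to cusp forms.
\item If $p=n-1$ and at least two of the $p(\mu_i)$ are positive, then $\Phi$ is orthogonal to cusp forms.
\end{enumerate}
\end{Thm}

The idea of the proof comes from Cai \cite{Cai}, who determined the orbits attached to degenerate Eisenstein series. He discards each Bruhat cell whose stabilizer contains a root subgroup on which the character is nontrivial. On a remaining cell, consecutive simple roots must become negative at successively earlier stages, and the count ends in a comparison of the sums $r_{k+1}+\cdots+r_t$.

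We carry out this analysis for the character $\psi_k$ and keep track of the action of $G_n$. The orbits now come in continuous families, so we describe them by flags instead of Cai's reduced words. The outcome is Theorem \ref{thm:root}: each contributing orbit determines a subspace of codimension at most $p(\mu)$ in the standard representation of $G_n$. In a product these subspaces are intersected, so the ranks add.

To pass from Eisenstein series to arbitrary automorphic forms we use Franke's filtration \cite{Fr}. For square-integrable and isobaric representations, the attached orbits were found by Jiang and Liu \cite{JL} and by Liu and Xu \cite{LX}. We will not need their results.

Section \ref{sec:partitions} contains the counting argument. Section \ref{sec:root} proves the root-theoretic result and derives its local consequences. These are applied to products of Eisenstein series in Section \ref{sec:eisenstein}. Section \ref{sec:orbits} reduces arbitrary forms to Eisenstein series and proves the main results.

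\section{Ranks of Partitions}\label{sec:partitions}

\subsection{Rank and dimension}
Let $\mu$ be a partition of $kn$ with $\mu^\top=(r_1\cdots r_t)$. We have $\dim\sco_\mu=(kn)^2-\sum r_j^2$ and $2\dim U_k=(kn)^2-kn^2$. Hence
\[
2d(\mu)=kn^2-\sum_jr_j^2.
\]
Transposition reverses the dominance order. So $\nu\leq\mu$ implies $p(\nu)\leq p(\mu)$, and $\mu\geq(k^n)$ if and only if $r_1\leq n$.

We call $\mu$ \textit{proper} if $\mu>(k^n)$. Equivalently, $r_1\leq n$ and $p(\mu)\geq1$. The \textit{excess} of $\mu$ is
\[
e(\mu)=2d(\mu)-np(\mu).
\]

\begin{Lem}\label{lem:excess}
Let $\mu$ be proper, of rank $p$. Then $e(\mu)\geq\max\{0,\,p(n-2p)\}$. In particular $d(\mu)\geq n-1$, and $e(\mu)\geq\frac12(n-1)$ if $p<n/2$.
\end{Lem}

\begin{proof}
Put $c_j=n-r_j$ for $j\leq k$ and $c_j=r_j$ for $j>k$. These numbers are nonnegative, and each of the two groups has sum $p$. Substituting gives $2d(\mu)=2np-\sum_jc_j^2$.

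The largest members of the two groups are $c_k$ and $c_{k+1}$. Each is at most $p$, and $c_k+c_{k+1}=n-r_k+r_{k+1}\leq n$. Therefore
\[
\sum_jc_j^2\leq(c_k+c_{k+1})\,p\leq p\min\{n,2p\}.
\]
This is the first claim. It gives $d(\mu)\geq n-1$ for $p=1$, and $d(\mu)\geq np/2\geq n$ for $p\geq2$.

If $p<n/2$, then $n\geq3$ and $1\leq p\leq\frac12(n-1)$. The concave function $p(n-2p)$ is at least $\frac12(n-1)$ at both ends of this interval.
\end{proof}

\subsection{Tuples of small dimension}

\begin{Prop}\label{prop:count}
For $1\leq i\leq l$, let $\mu_i$ be a proper partition of $k_in$. Write $d_i,p_i,e_i$ for $d(\mu_i),p(\mu_i),e(\mu_i)$.
\begin{enumerate}[\normalfont(1)]
\item If $l\geq3$ and $\sum d_i\leq\frac12(n^2+n-2)$, then $\sum p_i\leq n-1$.
\item If $l\geq2$ and $\sum d_i\leq\frac12n(n-1)$, then $\sum p_i\leq n-2$.
\item Let $l=2$ and $k_1=k_2=1$. If $d_1+d_2\leq\frac12(n^2+n-2)$ and $p_1+p_2\geq n$, then $\mu_1^\top,\mu_2^\top$ is one of the pairs in Theorem \ref{thm:intro-list}. The first inequality is strict in case {\normalfont(e)} only.
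\end{enumerate}
\end{Prop}

\begin{proof}
We have $2\sum d_i=n\sum p_i+\sum e_i$ with all $e_i\geq0$. Under the dimension hypothesis of (1) or (3), the inequality $\sum p_i\geq n$ therefore forces
\begin{equation}\label{eq:budget}
\sum p_i=n,\qquad\sum e_i\leq n-2.
\end{equation}

(1) Suppose that Eq.~\eqref{eq:budget} holds. The $p_i$ are positive and there are at least three of them, so at least two are less than $n/2$. Lemma \ref{lem:excess} gives $\sum e_i\geq n-1$, a contradiction.

(2) If $\sum p_i\geq n-1$, then $\sum p_i=n-1$ and all $e_i=0$. Lemma \ref{lem:excess} now gives $p_i\geq n/2$ for all $i$. Hence $\sum p_i\geq n$, a contradiction.

(3) For $k=1$ we have $p(\mu)=n-r_1$ and $e(\mu)=\sum_jr_j(r_1-r_j)$. We may assume that $p=p_1\leq n/2$. By Eq.~\eqref{eq:budget}, $\mu_2^\top$ has largest part $p$. Also $\mu_1^\top=(n-p,\kappa)$ for a partition $\kappa$ of $p$, and
\[
e_1=p(n-2p)+\Bigl(p^2-\sum_j\kappa_j^2\Bigr).
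\]
The bracket is zero for $\kappa=(p)$. Otherwise it is at least $2(p-1)$, with equality only for $\kappa=(p-1,1)$. There are four cases.
\begin{enumerate}[(i)]
\item If $p=1$, we obtain (a), and $e_1+e_2=n-2$.
\item If $p=n/2\geq2$, the formula for $e_1$ also applies to $e_2$. Since $2(p-1)=n-2$, we obtain (b) with $e_1+e_2=n-2$, or (e) with $e_1+e_2=0$.
\item Let $2\leq p\leq n/2-1$. The identity $p(n-2p)=n-2+(p-1)(n-2p-2)$ forces $n=2p+2$, $\kappa=(p)$, $e_1=n-2$ and $e_2=0$. The last condition says that all parts of $\mu_2^\top$ equal $p$. So $p$ divides $2p+2$, and we obtain (d).
\item Let $n=2p+1$ with $p\geq2$. Then $e_1\geq p$. Some part of $\mu_2^\top$ is less than $p$, and each such part contributes at least $p-1$ to $e_2$. Since $n-2=2p-1$, there is exactly one such part, and it equals $1$. Moreover $\kappa=(p)$. This is (c), and $e_1+e_2=n-2$.
\end{enumerate}
The dimension inequality is an equality exactly when $e_1+e_2=n-2$.
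\end{proof}

\section{Root-theoretic Results}\label{sec:root}

In this section $v$ is a finite place of $F$, and all groups are taken over $F_v$. Let $V=F_v^n$ and $G=\GL(V)$. We view $G_{kn}$ as acting on $V_1\oplus\cdots\oplus V_k$, where each $V_a$ is a copy of $V$. Thus $u_{a,a+1}$ maps $V_{a+1}$ to $V_a$.

\subsection{Relevant flags}
Let $\nu$ be a partition of $kn$ with $\nu^\top=(r_1\cdots r_t)$. Let $X$ be the variety of flags
\[
0=E_0\subset E_1\subset\cdots\subset E_t=V_1\oplus\cdots\oplus V_k,\qquad\dim E_j/E_{j-1}=r_j.
\]
A flag $E$ is \textit{graded} if $E_j=\bigoplus_aE_j^a$ with $E_j^a\subset V_a$. We regard every $E_j^a$ as a subspace of $V$. A graded flag is \textit{relevant} if $\psi_k$ is trivial on its stabilizer $U_E$ in $U_k$.

\begin{Thm}\label{thm:root}
Let $E$ be a relevant flag. Then $t\geq k$ and $r_1\leq n$. The subspace $W=E_k^1$ satisfies $\dim W\geq n-p(\nu)$, and
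\[
E_j^a=0\quad\text{if }a+j\leq k,\qquad\qquad E_j^a\supset W\quad\text{if }a+j>k.
\]
\end{Thm}

\begin{proof}
We first show that
\begin{equation}\label{eq:chain}
E_j^a\subset E_{j-1}^{a+1}\qquad(1\leq a<k,\ 1\leq j\leq t).
\end{equation}
Suppose that $x\in E_j^a$ does not lie in $E_{j-1}^{a+1}$. Choose a linear form $\xi$ which kills $E_{j-1}^{a+1}$ and has $\xi(x)=1$. Define $y:V_{a+1}\to V_a$ by $y(z)=\xi(z)x$. Then $y$ kills $E_i^{a+1}$ for $i<j$, and its image lies in $E_i^a$ for $i\geq j$. So the root subgroup $\{1+cy:c\in F_v\}$ lies in $U_E$. But $\psi_k(1+cy)=\psi(c)$, which contradicts relevance.

If $a+j\leq k$, then Eq.~\eqref{eq:chain} gives $E_j^a\subset E_0^{a+j}=0$. As $E_t^1=V$, this shows that $t\geq k$. It also shows that $r_1=\dim E_1^k\leq n$. If $a+j>k$, then Eq.~\eqref{eq:chain} gives $W\subset E_{k+1-a}^a\subset E_j^a$. Finally,
\[
\dim W=\dim E_k-\sum_{a\geq2}\dim E_k^a\geq\bigl(kn-p(\nu)\bigr)-(k-1)n.\qedhere
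\]
\end{proof}

\begin{Ex}
Let $n=4$, $k=2$ and $\nu=(3221)$. Then $\nu^\top=(431)$ and $p(\nu)=1$. A relevant flag must have $E_1=0\oplus V$ and $E_2=W\oplus V$, where $W$ is a hyperplane.
\end{Ex}

\subsection{Twisted Jacquet modules}
For a subspace $W\subset V$, let $P_W$ be its stabilizer in $G$, and put
\[
H_W=\{h\in G:(h-1)V\subset W\}.
\]
This is a normal subgroup of $P_W$. It is the semidirect product of $\GL(W)$ and the unipotent radical of $P_W$. We write $\ind$ for unnormalized compact induction.

\begin{Def}
Let $0\leq p\leq n-1$ and let $\chi$ be a character of $F_v^\times$. A smooth representation of $G$ is \textit{of class} $(p,\chi)$ if it has a finite filtration whose quotients have the form $\ind_{P_W}^G\sigma$, where $\dim W\geq n-p$ and $H_W$ acts on $\sigma$ by $(\chi|\cdot|^c)\circ\det$ for some $c\in\frac12\bz$.
\end{Def}

Write $\chi[r]$ for the character $\chi\circ\det$ of $G_r$, and $\times$ for normalized parabolic induction. Let $J$ denote the exact functor of $(U_k,\psi_k)$-coinvariants. It takes representations of $G_{kn}$ to representations of $G$.

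\begin{Prop}\label{prop:jacquet}
Let $I=\chi_1[r_1]\times\cdots\times\chi_t[r_t]$, where $(r_1\cdots r_t)=\nu^\top$. If $r_1>n$, then $J(I)=0$. If $r_1\leq n$ and $p(\nu)\leq n-1$, then $J(I)$ is of class $(p(\nu),\chi_1\cdots\chi_k)$.
\end{Prop}

\begin{proof}
The space $I$ consists of the locally constant sections of a line bundle on $X$. An element $g$ which stabilizes $E$ acts on the fiber at $E$ by
\[
\prod_j(\chi_j|\cdot|^{c_j})\bigl(\det g|_{E_j/E_{j-1}}\bigr),
\]
with fixed $c_j\in\frac12\bz$.

The filtration by the subspaces $V_1\oplus\cdots\oplus V_a$ assigns to each flag an associated graded flag. By the Bruhat decomposition, the fibers of this assignment are the $U_k$-orbits. Moreover, the parabolic subgroup with radical $U_k$ has finitely many orbits $Y$ on $X$, indexed by the dimensions of the $E_j^a$. Hence $J(I)$ has a finite filtration with quotients $J(I_Y)$, where $I_Y$ is the space of compactly supported sections on $Y$.

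Let $Y_0$ be the set of graded flags in $Y$. Locally constant functions on $Y_0$ act on $I_Y$, and this action commutes with $U_k$. So $J(I_Y)$ is the space of sections of a $G$-equivariant $l$-sheaf on $Y_0$. Its stalk at $E$ is $J(\ind_{U_E}^{U_k}1)$; see \cite[Sections 1 and 2]{BZ}. This stalk is zero unless $E$ is relevant. In that case it is one-dimensional, and the quotient map is an integral over $U_k/U_E$. The first claim now follows from Theorem \ref{thm:root}.

Suppose that $Y_0$ contains a relevant flag. The map $E\mapsto E_k^1$ is an equivariant map from $Y_0$ to a Grassmannian $G/P_W$, and $\dim W\geq n-p(\nu)$. Thus $J(I_Y)=\ind_{P_W}^G\sigma$, where $\sigma$ is the space of sections over the fiber above $W$.

Let $E$ be a relevant flag in this fiber and let $h\in H_W$. By Theorem \ref{thm:root}, each $E_j^a$ is zero or contains $W$. So $h$ fixes $E$. Its determinant on $E_j^a/E_{j-1}^a$ is $\det h$ if $a+j=k+1$, and is $1$ otherwise. Hence $h$ acts on the fiber of the line bundle by $(\chi_1\cdots\chi_k)(\det h)|\det h|^{c_1+\cdots+c_k}$.

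The action on the stalk differs from this by the modulus of $h$ on $U_k/U_E$. The Lie algebras of $U_k$ and $U_E$ have $h$-stable filtrations with quotients of the form $\Hom(E_j^b/E_{j-1}^b,E_i^a/E_{i-1}^a)$. So the modulus is an integral power of $|\det h|$, with an exponent that depends only on $Y$. Therefore $h$ acts by the same scalar on every nonzero stalk over $W$, and hence on $\sigma$.
\end{proof}

\subsection{Tensor products}

\begin{Lem}\label{lem:tensor}
Let $M_1,M_2$ be of classes $(p_1,\chi_1)$ and $(p_2,\chi_2)$, with $p_1+p_2\leq n-1$. Then $M_1\otimes M_2$ is of class $(p_1+p_2,\chi_1\chi_2)$.
\end{Lem}

\begin{proof}
We may assume that each $M_i$ is a single induced representation. The group $G$ has finitely many orbits on a product of two Grassmannians. So $M_1\otimes M_2$ has a finite filtration with quotients
\[
\ind_{P_{W_1}\cap P_{W_2}}^G(\sigma_1\otimes\sigma_2)=\ind_{P_W}^G\Bigl(\ind_{P_{W_1}\cap P_{W_2}}^{P_W}(\sigma_1\otimes\sigma_2)\Bigr).
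\]
Here $\sigma_i$ is the fiber of $M_i$ at $W_i$, and $W=W_1\cap W_2$ has dimension at least $n-p_1-p_2$.

The group $H_W$ is contained in $H_{W_1}\cap H_{W_2}$. It therefore acts on $\sigma_1\otimes\sigma_2$ by a character $(\chi_1\chi_2|\cdot|^c)\circ\det$. Since $H_W$ is normal in $P_W$, it acts by the same character on the inner induced representation.
\end{proof}

\begin{Prop}\label{prop:local}
Let $M$ be of class $(p,\chi)$, and let $\rho$ be an irreducible smooth representation of $G$.
\begin{enumerate}[\normalfont(1)]
\item If $p\leq n-2$, then $M$ has no nonzero Whittaker functional. If moreover $\rho$ is generic, then $\Hom_G(M\otimes\rho,\bc)=0$.
\item There is a countable set $\Sigma$ of characters, depending only on $\rho$, such that $\Hom_G(M\otimes\rho,\bc)=0$ whenever $\chi\notin\Sigma$.
\end{enumerate}
\end{Prop}

\begin{proof}
A nonzero functional on $M$, or on $M\otimes\rho$, induces one on some quotient of the filtration. So we may assume that $M=\ind_{P_W}^G\sigma$.

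(1) The upper triangular unipotent group has finitely many orbits on $G/P_W$. Each contains a subspace $W'$ spanned by standard basis vectors. Since $\dim W'\geq2$, it contains the $i$th basis vector for some $i<n$. The $i$th simple root subgroup then lies in $H_{W'}$, and so acts trivially on the fiber at $W'$. The Whittaker character is nontrivial on this subgroup. Hence no orbit supports a Whittaker functional.

A nonzero invariant form on $M\otimes\rho$ would give a surjection from $M$ onto the contragredient of $\rho$. This is impossible when $\rho$ is generic.

(2) By Frobenius reciprocity, a nonzero invariant form gives a nonzero functional on $\sigma\otimes\rho$ which transforms under $P_W$ by an integral power of the modulus character. It factors through $\sigma\otimes\rho_N$, where $\rho_N$ is the Jacquet module along the radical of $P_W$. The module $\rho_N$ has finite length, so the center of $\GL(W)$ has finitely many generalized eigencharacters on it.

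It follows that $\chi^{\dim W}|\cdot|^{c'}$ lies in a finite set depending on $\rho$, for some $c'\in\frac12\bz$. As $1\leq\dim W\leq n$, this leaves countably many possibilities for $\chi$.
\end{proof}

\section{Products of Eisenstein Series}\label{sec:eisenstein}

Let $A_m\cong\mathbb R_{>0}$ be the usual subgroup of the center of $G_m(\ba)$. By Moeglin and Waldspurger \cite{MW2}, the discrete spectrum of $G_m$ consists of the Speh representations $\Delta(\tau,b)$, where $\tau$ is a unitary cuspidal representation of $G_a(\ba)$ and $m=ab$. At almost every place we have $\tau_v=\chi_1\times\cdots\times\chi_a$ and
\[
\Delta(\tau,b)_v=\chi_1[b]\times\cdots\times\chi_a[b].
\]
Here $|\chi_i|=|\cdot|^{x_i}$ with $|x_i|<\frac12$, by Jacquet and Shalika \cite{JS}.

A \textit{datum} for $G_m$ is a discrete representation $\delta=\bigotimes_j\Delta(\tau_j,b_j)$ of a standard Levi subgroup, where $\tau_j$ is a representation of $G_{a_j}(\ba)$ trivial on $A_{a_j}$. Let $\nu(\delta)$ be the partition of $m$ whose transpose consists of the numbers $b_j$, each repeated $a_j$ times.

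Let $s=(s_j)$ vary in the complex vector space defined by $\sum a_jb_js_j=0$. Write $I(\delta,s)$ for the representation induced from $\bigotimes_j\Delta(\tau_j,b_j)|\det|^{s_j}$, and $E(f,s)$ for its Eisenstein series. These are meromorphic in $s$ as functions of uniform moderate growth, with singularities along hyperplanes \cite{BL}.

A \textit{Laurent coefficient attached to} $\delta$ is a Taylor coefficient at a point $s_0$ of $P(s)E(f,s)$, where $P$ is a polynomial which makes this function holomorphic near $s_0$. A statement holds for \textit{general} $s$ if it holds outside a countable union of affine hyperplanes.

We use the following result of Zelevinsky \cite[Theorem 4.2]{Ze}. The product $\chi_1[r_1]\times\cdots\times\chi_t[r_t]$ is irreducible, and independent of the order of the factors, unless $\chi_i/\chi_j=|\cdot|^x$ for some $i,j$ and some $x\in\frac12\bz$ with $|x|\geq1$. Thus, for almost every $v$ and for general $s$, the representation $I(\delta,s)_v$ is irreducible and
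\begin{equation}\label{eq:sorted}
I(\delta,s)_v\cong\chi_1[r_1]\times\cdots\times\chi_t[r_t],\qquad(r_1\cdots r_t)=\nu(\delta)^\top.
\end{equation}
A factor that comes from $\Delta(\tau_j,b_j)$ has length $b_j$, and its character is a fixed character times $|\cdot|^{s_j}$. We fix the order of the factors independently of $s$.

\begin{Thm}\label{thm:eisenstein}
For $1\leq i\leq l$, let $\varphi_i$ be a Laurent coefficient attached to a datum $\delta_i$ for $G_{k_in}$. Put $p_i=p(\nu(\delta_i))$ and $\Phi=\varphi_1^{(k_1)}\cdots\varphi_l^{(k_l)}$. Let $\varphi_0$ be a cusp form on $A_nG_n(F)\bs G_n(\ba)$.
\begin{enumerate}[\normalfont(1)]
\item If $\sum p_i\leq n-2$, then $\Phi$ has zero Whittaker coefficient and
\begin{equation}\label{eq:orthogonal}
\int\limits_{A_nG_n(F)\bs G_n(\ba)}\varphi_0(g)\Phi(g)\ dg=0.
\end{equation}
\item If $\sum p_i=n-1$ and at least two of the $p_i$ are positive, then Eq.~\eqref{eq:orthogonal} holds.
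\end{enumerate}
\end{Thm}

\begin{proof}
We may assume that $\varphi_0$ lies in an irreducible cuspidal representation $\pi_0$. Replace each $\varphi_i$ by $E(f_i,s^{(i)})$, with independent variables $s^{(i)}$. Since $\varphi_0$ decays rapidly, all the integrals are meromorphic in $\underline s=(s^{(1)},\dots,s^{(l)})$ and commute with taking Laurent coefficients. So it suffices to prove the vanishing for general $\underline s$.

Choose a place $v$ at which Eq.~\eqref{eq:sorted} holds for every $\delta_i$, and fix all vectors away from $v$. The function $E(f_i,s^{(i)})^{(k_i)}$ on $G_n(\ba)$ depends only on the image of $f_{i,v}$ in $M_i=J(I(\delta_i,s^{(i)})_v)$. Put $M=M_1\otimes\cdots\otimes M_l$. The Whittaker coefficient of $\Phi$ at a point of $G_n(\ba^v)$ is a Whittaker functional on $M$, and its other values are obtained by translating at $v$. The integral in Eq.~\eqref{eq:orthogonal} is an invariant form on $M\otimes\pi_{0,v}$.

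By Proposition \ref{prop:jacquet}, we may assume that every $\nu(\delta_i)^\top$ has largest part at most $n$. Then $M_i$ is of class $(p_i,\chi^{(i)})$, where $\chi^{(i)}$ is the product of the first $k_i$ characters in Eq.~\eqref{eq:sorted}. By Lemma \ref{lem:tensor}, $M$ is of class $(\sum p_i,\chi)$ with $\chi=\prod\chi^{(i)}$. Since $\pi_{0,v}$ is generic, part (1) follows from Proposition \ref{prop:local}(1).

For part (2), write $\chi^{(i)}$ as a fixed character times $|\cdot|^{\ell_i(s^{(i)})}$, where $\ell_i$ is a linear form. Some index $i$ has $0<p_i<n/2$. We claim that $\ell_i\neq0$ for this index.

Drop the index $i$ from the notation. We have $r_1+\cdots+r_k=kn-p$ with all $r_j\leq n$. Hence
\[
r_k\geq n-p>p\geq r_{k+1}>0.
\]
So the first $k$ factors in Eq.~\eqref{eq:sorted} are exactly those coming from the $\Delta(\tau_j,b_j)$ with $b_j>n/2$, and
\[
\ell(s)=\sum_{b_j>n/2}a_js_j.
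\]
This sum is nonempty and omits at least one index $j$. It is therefore not proportional to $\sum_ja_jb_js_j$, and the claim follows.

Thus $\sum_i\ell_i(s^{(i)})$ is a nonzero linear form. For general $\underline s$, the character $\chi$ avoids the countable set in Proposition \ref{prop:local}(2), applied with $\rho=\pi_{0,v}$. This proves part (2).
\end{proof}

\begin{Ex}
On $G_4$, a cusp form and three mirabolic Eisenstein series satisfy the dimension equation $6+3+3+3=15$. The ranks of the Eisenstein series add up to $3=n-1$. So this integral falls under part (2).
\end{Ex}

\section{Unipotent Orbits and Fourier Coefficients}\label{sec:orbits}

\subsection{Fourier coefficients}
A Whittaker pair for $G_m$ consists of a rational semisimple element $S$ of the Lie algebra and a nilpotent element $f$ with $[S,f]=-2f$. It determines a unipotent subgroup, a character, and hence a Fourier coefficient \cite{GGS}. The coefficient attached to $\sco_\lam$ is obtained when $f$ has Jordan type $\lam$ and $S$ is a neutral element for $f$.

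We will use another pair with the same orbit. Let $n_1\leq\cdots\leq n_t$ be the parts of $\lam^\top$ in increasing order. Let $N_\lam$ be the group of block upper triangular unipotent matrices with these block sizes. Put
\[
\psi_\lam(u)=\psi\Bigl(\sum_{j<t}\tr(u_{j,j+1}\iota_j)\Bigr),\qquad\iota_j=\begin{pmatrix}1_{n_j}\\0\end{pmatrix}\in\Mat_{n_{j+1}\times n_j}.
\]
This comes from the pair in which $S$ is scalar on each block, dropping by $2$ from one block to the next, and $f$ is made of the $\iota_j$. The Jordan type of $f$ is $\lam$.

Let $\mathcal A_\mu$ be the space of automorphic forms on $A_mG_m(F)\bs G_m(\ba)$ whose $(N_\lam,\psi_\lam)$-coefficient vanishes identically for all $\lam\not\leq\mu$. By Gomez, Gourevitch and Sahi \cite[Theorem C]{GGS}, if the coefficient for a neutral pair vanishes identically, then so does the coefficient for every pair with the same $f$. Hence a representation which is bounded by $\mu$ and trivial on $A_m$ is contained in $\mathcal A_\mu$.

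\subsection{Passage to a finite place}
At a finite place $v$, let $J_\lam$ be the exact functor of $(N_\lam(F_v),\psi_\lam)$-coinvariants. The next lemma iterates an approximation argument of the kind used by Howe \cite{Ho} for forms of low rank.

\begin{Lem}\label{lem:local-global}
If $\lam\not\leq\mu$, then $J_\lam(\mathcal A_\mu)=0$ at every finite place $v$.
\end{Lem}

\begin{proof}
Put $m_j=n_{j+1}+\cdots+n_t$. Let $L_j\cong G_{m_j}$ be the lower right corner of $G_m$. Let $R_j\cong\Mat_{n_j\times m_j}$ be the $j$th block row of $N_\lam$, and let $Q_j=R_jL_j$. For $j<t$, the restriction of $\psi_\lam$ to $R_j$ is $u\mapsto\psi(\tr u\xi_j)$, where $\xi_j\in\Mat_{m_j\times n_j}$ is the standard matrix of rank $n_j$. The subgroup $Q_{j+1}$ of $L_j$ fixes $\xi_j$.

Let $\mathcal C_j$ be the space of continuous functions on
\[
Q_j(F)\bs\bigl(Q_j(F_v)\times G_m(\ba^v)\bigr)
\]
which are right invariant under some open subgroup of $Q_j(F_v)$. By weak approximation, a function in $\mathcal C_j$ is determined by its values on $G_m(\ba^v)$. For the same reason, restriction embeds $\mathcal A_\mu$ in $\mathcal C_1$. For $\phi\in\mathcal C_j$ and $\xi\in\Mat_{m_j\times n_j}(F)$, put
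\[
\phi_\xi(g)=\int\limits_{[R_j]}\phi(ug)\psi(\tr u\xi)^{-1}\ du.
\]
Then $\phi\mapsto\phi_{\xi_j}$ induces a $Q_{j+1}(F_v)$-equivariant map from the $(R_j(F_v),\psi_\lam)$-coinvariants of $\mathcal C_j$ to $\mathcal C_{j+1}$. We claim that this map is injective.

Suppose that $\phi_{\xi_j}$ vanishes on $G_m(\ba^v)$. Let $C\subset L_j(F_v)$ be a compact open subgroup which fixes $\phi$. Since $\xi_j$ has full rank, $C\xi_j$ is an open neighborhood of $\xi_j$.

Let $\xi$ be a rational point of $C\xi_j$. Then $\xi\in L_j(F)\xi_j$, and the stabilizer of $\xi_j$ in $L_j$ satisfies weak approximation. So $\xi=\gamma\xi_j$ for some $\gamma\in L_j(F)$ with $\gamma_v\in C$. Write $\gamma^v$ for the component of $\gamma$ away from $v$. For $g\in G_m(\ba^v)$ we obtain
\[
\phi_\xi(g)=\phi_{\xi_j}(\gamma^{-1}g)=\phi_{\xi_j}\bigl((\gamma^v)^{-1}g\bigr)=0.
\]

Choose a compact open subgroup $R^0\subset R_j(F_v)$ so large that every $\xi$ defining the same character of $R^0$ as $\xi_j$ lies in $C\xi_j$. Let $\phi'$ be the average of the right translates of $\phi$ over $R^0$ against $\psi_\lam^{-1}$. For $g\in G_m(\ba^v)$, the value $\phi'_\xi(g)$ is a multiple of $\phi_\xi(g)$, and the multiple is zero unless $\xi\in C\xi_j$. So all Fourier coefficients of $\phi'$ vanish at $g$, and $\phi'(g)=0$. Hence $\phi'=0$. This means that $\phi$ has zero image in the coinvariants, and the claim is proved.

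Apply the claim for $j=1,\dots,t-1$ and use exactness. We find that the $(N_\lam,\psi_\lam)$-coefficient embeds $J_\lam(\mathcal A_\mu)$ in $\mathcal C_t$. But this coefficient is zero on $\mathcal A_\mu$.
\end{proof}

\subsection{Reduction to Eisenstein series}
We recall two results.

The first is local, at a place of odd residual characteristic. Let $I=\chi_1[r_1]\times\cdots\times\chi_t[r_t]$ with $|\chi_j|=|\cdot|^{x_j}$, and let $\nu$ be the partition whose transpose consists of the $r_j$. Suppose that $x_j-x_i<1$ whenever $i<j$. Then no segment precedes a later one, so $I$ has a unique irreducible submodule $Z(I)$ by \cite[Theorem 6.1]{Ze}. By \cite[Chapter I and II.2]{MW1},
\begin{equation}\label{eq:MW}
J_\nu(Z(I))\neq0,\qquad\qquad J_\lam(Z(I))=0\quad\text{if }\lam\not\leq\nu.
\end{equation}
If $I$ is irreducible, we may arrange the inequalities by reordering the factors.

The second is Franke's theorem \cite[Theorem 14]{Fr}. Let $M(\delta,s_0)$ be the $G_m(\ba_f)$-module spanned by the symbols $f\otimes D$, where $f\in I(\delta,s_0)$ and $D$ is a constant coefficient differential operator in $s$ at $s_0$. It is filtered by the order of $D$, and the quotients are direct sums of copies of $I(\delta,s_0)$.

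Consider the automorphic forms on $A_mG_m(F)\bs G_m(\ba)$ killed by a power of a fixed ideal of finite codimension in the center of the enveloping algebra. This space has a finite descending filtration by $G_m(\ba_f)$-submodules $\mathcal F^i$. For each $i$ there is an equivariant surjection
\begin{equation}\label{eq:franke}
\bigoplus_{(\delta,s_0)}M(\delta,s_0)\longrightarrow\mathcal F^i/\mathcal F^{i+1}
\end{equation}
with the following properties.
\begin{enumerate}[(a)]
\item In each summand, the real parts of the coordinates of $s_0$ are weakly decreasing.
\item The element $f\otimes D$ maps to the class of the main value of $DE(f,s)$ at $s_0$. This main value is a linear combination of Laurent coefficients attached to $\delta$.
\item The target is the colimit of the summands over a groupoid with finite connected components and finite automorphism groups. By averaging, the surjection has an equivariant section.
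\end{enumerate}

\begin{Prop}\label{prop:reduction}
Every $\varphi\in\mathcal A_\mu$ is a finite linear combination of Laurent coefficients attached to data $\delta$ with $\nu(\delta)\leq\mu$.
\end{Prop}

\begin{proof}
First let $\delta$ be any datum with $\nu(\delta)\leq\mu$, and let $\lam\not\leq\mu$. For general $s$, Eqs.~\eqref{eq:sorted} and \eqref{eq:MW} give $J_\lam(I(\delta,s)_v)=0$ at a suitable place $v$. So $E(f,s)\in\mathcal A_\mu$. Since $[N_\lam]$ is compact, all Laurent coefficients attached to $\delta$ lie in $\mathcal A_\mu$.

Now let $\varphi\in\mathcal A_\mu\cap\mathcal F^i$. We argue by descending induction on $i$. Apply the section of \eqref{eq:franke} to the class of $\varphi$, and let $y\in M(\delta,s_0)$ be one of the finitely many nonzero components. We claim that $\nu(\delta)\leq\mu$.

Choose a place $v$ of odd residual characteristic at which $\delta$ is unramified. The $G_m(F_v)$-module generated by $y$ is a subquotient of $\mathcal A_\mu$. By the filtration of $M(\delta,s_0)$, this module has a subquotient which is a nonzero submodule of $I=I(\delta,s_0)_v$.

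The representation $I$ is a product of characters $\chi_j[r_j]$. By (a) and the bound of Jacquet and Shalika, their exponents satisfy $x_j-x_{j'}<1$ for $j'<j$. Hence every nonzero submodule of $I$ contains $Z(I)$. By Eq.~\eqref{eq:MW} and exactness, $J_{\nu(\delta)}(\mathcal A_\mu)\neq0$. The claim now follows from Lemma \ref{lem:local-global}.

Subtract from $\varphi$ the main values corresponding to all these components. They lie in $\mathcal A_\mu$ by the first paragraph. So the difference lies in $\mathcal A_\mu\cap\mathcal F^{i+1}$, and induction applies.
\end{proof}

\subsection{Main results}
Twisting a representation by a power of $|\det|$ does not change the partitions which bound it. We may therefore assume that every representation is trivial on the corresponding group $A_m$. When $k_0=1$, the integral \eqref{eq:integral} is then a nonzero constant multiple of the integral in Eq.~\eqref{eq:orthogonal}.

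\begin{Thm}\label{thm:rank}
For $1\leq i\leq l$, let $\varphi_i$ lie in an automorphic representation of $G_{k_in}(\ba)$ bounded by $\mu_i$. Put $\Phi=\varphi_1^{(k_1)}\cdots\varphi_l^{(k_l)}$.
\begin{enumerate}[\normalfont(1)]
\item If $\sum p(\mu_i)\leq n-2$, then $\Phi$ has zero Whittaker coefficient and is orthogonal to cusp forms.
\item If $\sum p(\mu_i)=n-1$ and at least two of the $p(\mu_i)$ are positive, then $\Phi$ is orthogonal to cusp forms.
\end{enumerate}
\end{Thm}

\begin{proof}
By Proposition \ref{prop:reduction} and linearity, we may assume that each $\varphi_i$ is a Laurent coefficient attached to a datum $\delta_i$ with $\nu(\delta_i)\leq\mu_i$. Then $p(\nu(\delta_i))\leq p(\mu_i)$.

If $\sum p(\nu(\delta_i))\leq n-2$, we apply Theorem \ref{thm:eisenstein}(1). Otherwise we are in case (2), and $p(\nu(\delta_i))=p(\mu_i)$ for all $i$. Then Theorem \ref{thm:eisenstein}(2) applies.
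\end{proof}

\begin{Thm}\label{thm:main}
Keep the assumptions on $\pi_i$ and $\mu_i$ made before Eq.~\eqref{eq:integral}.
\begin{enumerate}[\normalfont(1)]
\item If Eq.~\eqref{eq:dimension} holds and $l\geq3$, then the integral \eqref{eq:integral} is zero.
\item Suppose that Eq.~\eqref{eq:dimension} holds, that $l=2$, and that all $k_i=1$. If the integral \eqref{eq:integral} is nonzero, then $\mu_1^\top,\mu_2^\top$ is one of the pairs {\normalfont(a)--(e)} in Theorem \ref{thm:intro-list}. The inequality \eqref{eq:dimension} is strict in case {\normalfont(e)} only.
\item If $l\geq2$ and $\sum_{i\geq1}d(\mu_i)\leq\frac12n(n-1)$, then $\varphi_1^{(k_1)}\cdots\varphi_l^{(k_l)}$ has zero Whittaker coefficient.
\end{enumerate}
\end{Thm}

\begin{proof}
If $\mu_i\not\geq(k_i^n)$ for some $i$, then $\varphi_i^{(k_i)}=0$ and there is nothing to prove. Otherwise every $\mu_i$ is proper, because $d(\mu_i)>0$. Part (3) follows from Proposition \ref{prop:count}(2) and Theorem \ref{thm:rank}(1).

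For parts (1) and (2), note that $d(\mu_0)=\frac12k_0n(n-1)$. If $k_0\geq2$, then Lemma \ref{lem:excess} shows that the left side of Eq.~\eqref{eq:dimension} is at least $(n+l)(n-1)$. This exceeds $n^2-1$ for $l\geq2$. So $k_0=1$, and Eq.~\eqref{eq:dimension} becomes
\[
\sum_{i\geq1}d(\mu_i)\leq\tfrac12(n^2+n-2).
\]

If $l\geq3$, then Proposition \ref{prop:count}(1) gives $\sum_{i\geq1}p(\mu_i)\leq n-1$. All of these ranks are positive, so the integral vanishes by Theorem \ref{thm:rank}.

If $l=2$ and the integral is nonzero, then Theorem \ref{thm:rank} gives $p(\mu_1)+p(\mu_2)\geq n$. Part (2) now follows from Proposition \ref{prop:count}(3).
\end{proof}

\end{document}
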